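\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gap}{gap}

\title{Accelerating the Multiplicative Gradient Method\\ for Log-Homogeneous Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider minimizing a log-homogeneous function over the probability simplex, as one does to compute Kelly portfolios, D-optimal designs, Lewis weights, market equilibria, and R\'enyi capacities. Under a second-order condition with parameters $\mu\le L$, Chu and Li showed that the multiplicative gradient method reaches error $\eps$ with $\widetilde O(\min\{L/\eps,L/\mu\})$ first-order queries. We prove that their hypotheses alone do not allow a polynomial improvement. We then add one structural condition and obtain the square root of this complexity.

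The consequences include $\widetilde O(\eps^{-1/2})$ queries for Kelly portfolios, D-optimal designs, John ellipsoids, classical R\'enyi capacities, and Petz-R\'enyi capacities of order at least $1/2$. For $p>2$, we compute $\ell_p$-Lewis weights to high precision with $\widetilde O(\sqrt p)$ leverage score computations. The dimension enters only through logarithms. To our knowledge, the best earlier bounds of this kind were $\widetilde O(\eps^{-1})$ and $\widetilde O(p)$, respectively.
\end{abstract}

\section{Introduction}

We begin with three minimization problems on the probability simplex $\Delta_m$.

\begin{enumerate}
\item A \emph{Kelly portfolio} for a random nonnegative vector $a$ minimizes
\[
f_{\rm Kel}(x)=-\mathbb E\log\inner ax .
\]
The same problem underlies emission tomography and the estimation of mixture weights. Cover's algorithm \cite{Cover} reaches error $\eps$ in $\widetilde O(1/\eps)$ iterations \cite{Iusem}.

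\item A \emph{D-optimal design} for a matrix $A\in\R^{m\times n}$ with rows $A[j]$ minimizes
\[
f_{\rm Des}(x)=-\tfrac1n\log\det\bigl(A^\top\Diag(x)A\bigr).
\]
Its dual is the John ellipsoid problem. Cohen, Cousins, Lee, and Yang \cite{CCLY} solve both with $O(\eps^{-1}\log(m/n))$ leverage score computations.

\item For $p>2$, the normalized \emph{$\ell_p$-Lewis weights} of $A$ minimize
\[
f_{\rm Lew}(x)=\frac{p}{n(2-p)}\log\det M(x),\qquad M(x)=\sum_{j}x[j]^{1-2/p}A[j]A[j]^\top .
\]
They can be computed to high precision with $\widetilde O(p)$ leverage score computations \cite{CL,Pad}.
\end{enumerate}

Chu and Li \cite{CL} derived these three rates from one theorem. Each objective is $\theta$-log-homogeneous, that is, $f(rx)=f(x)+\theta\log r$ for $r>0$, and each satisfies
\begin{equation}\label{eq:CL}
\mu H_f(x)\le\nabla^2f(x)+\theta\nabla f(x)\nabla f(x)^\top\le LH_f(x),
\end{equation}
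where $H_f(x)=\Diag(\theta\nabla f(x)\oslash x)-\nabla f(x)\nabla f(x)^\top$. Their theorem states that the multiplicative gradient method (MGM) then has error $\widetilde O(\min\{1/T,(1-\mu/L)^T\})$ after $T$ iterations. This is the rate of gradient descent, so it is natural to ask for the rate of Nesterov's accelerated method.

Condition~\eqref{eq:CL} is not enough for this. Theorem~\ref{thm:lower} shows that, for $\theta=-1$ and $L=1$, no deterministic first-order method improves on the MGM by more than logarithmic factors over the whole class.

The applications, however, have more structure. In the three problems above, every partial derivative of $f$ is concave. We isolate the consequence of this fact that we need, a \emph{secant condition} with a constant $K$. Our main result, Theorem~\ref{thm:main}, shows that under this condition error $\eps$ is reached with
\[
\widetilde O\left(K\sqrt{\frac{L}{\max\{\eps,\min\{\mu,1\}\}}}\right)
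\]
first-order queries. Table~\ref{tab} lists the consequences; $K=1$ in every row but the last. Apart from the queries, each iteration costs $O(m)$ operations.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
Problem & References & Earlier bound & This paper\\
\hline
Kelly portfolio & \cite{Iusem,CL} & $\eps^{-1}$ & $\eps^{-1/2}$\\
D-optimal design, John ellipsoid & \cite{CCLY} & $\eps^{-1}$ & $\eps^{-1/2}$\\
$\ell_p$-Lewis weights, $p>2$ & \cite{CL,Pad} & $p$ & $p^{1/2}$\\
CES Fisher market, $\rho<0$ & \cite{CCT,CL} & $\min\{1-\rho,\eps^{-1}\}$ & $\min\{1-\rho,\eps^{-1}\}^{1/2}$\\
R\'enyi and Petz-R\'enyi capacity, $\alpha\ge1/2$ & \cite{Arimoto,CL} & $\eps^{-1}$ & $\eps^{-1/2}$\\
R\'enyi capacity, $\alpha<1/2$ & \cite{Arimoto} & $\alpha^{-1}\eps^{-1}$ & $\alpha^{-3/2}\eps^{-1/2}$\\
\hline
\end{tabular}
\caption{Numbers of first-order queries, up to factors polylogarithmic in $m$, $1/\eps$, and the problem parameters.}
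\label{tab}
\end{table}

Our algorithm is an accelerated entropic proximal point method whose iterates stay above a small floor $\delta$. A proximal step could be nearly as hard as the original problem, and the main point is that here it is not. Because of the floor, the optimality condition of one step bounds the scaled gradient from below by $-O(\log(1/\delta))$ in every coordinate. Homogeneity passes this bound to the next step. The secant condition turns it into a Hessian bound of the same type as~\eqref{eq:CL}, with condition number $O(K\log(1/\delta))$. A multiplicative gradient iteration therefore solves each step with $\widetilde O(K)$ queries.

\section{Related Work}

The closest work is that of Chu and Li \cite{CL}. We use their framework, their verification of~\eqref{eq:CL} in the applications, and their theorem as a warm start. Convexity of the logarithms of the negated partial derivatives was used in \cite{CCLY,Zhao} to prove $\widetilde O(1/T)$ rates. For $\theta=-1$ and $L=1$, that hypothesis implies ours.

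Hanzely, Richt\'arik, and Xiao \cite{HRX} designed accelerated Bregman methods that often exhibit a $T^{-2}$ rate on Poisson problems and D-optimal design, but that rate is certified only after the run. Dragomir et al.\ \cite{Dragomir} showed that relative smoothness does not suffice for acceleration. Aguirre and Ostrovskii \cite{AO} proved this for the entropy on the simplex. Theorem~\ref{thm:lower} adapts their resisting oracle, with a different smoothing that respects~\eqref{eq:CL}.

Our outer iteration is the contracting proximal method of Doikov and Nesterov \cite{DN}, which descends from G\"uler's accelerated proximal point method \cite{Guler}. Floors on multiplicative weights are familiar from online learning \cite{HW}. Diagonal bounds on entrywise nonnegative Hessians, and the multiplicative updates they induce, appear in \cite{DePierro,LS}. What is new is the secant condition and the proof that it makes every proximal step well conditioned.

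Diakonikolas and Kornowski \cite{DK} recently improved the query complexity of packing and covering linear programs from $\widetilde O(\eps^{-2})$ to $\widetilde O(\eps^{-1})$. They too truncate the simplex and implement proximal steps by a linearly convergent inner method. Their algorithm is a variant of mirror-prox with a regularizer built from the constraint matrix, and it addresses a different problem.

\section{Preliminaries}

\subsection{Notation}
Throughout, $m\ge2$, $x[j]$ is the $j$th entry of $x$, and $\one$ is the all-ones vector. Scalar functions, maxima, and inequalities act on vectors entrywise, as do the product $\odot$ and the quotient $\oslash$. Matrix inequalities refer to the semidefinite order. For positive vectors, we write
\[
\KL vw=\inner{v}{\log v-\log w}-\inner{\one}{v-w}\ge0 .
\]
A \emph{query} at $x\in\R^m_{++}$ returns $f(x)$ and $\nabla f(x)$. Arithmetic is exact, and the constants in $O(\cdot)$ are absolute.

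\subsection{Multiplicative Gradient Method}

\begin{assumption}\label{as:CL}
The function $f\colon\R^m_+\setminus\{0\}\to(-\infty,\infty]$ is continuous and $\theta$-log-homogeneous, with $\theta\in\{-1,1\}$. On $\R^m_{++}$, it is twice differentiable and satisfies $\theta\nabla f>0$ and~\eqref{eq:CL}, where $0\le\mu\le L$ and $L>0$. If $\theta=-1$, then $L\le1$.
\end{assumption}

Let $x_\star$ minimize $f$ on $\Delta_m$, and let $f_\star=f(x_\star)$. Fix a number
\[
\Gamma\ge\max\{\log m,\ f(\one/m)-f_\star\}.
\]
For $\theta=-1$ we may take $\Gamma=\log m$, since $f_\star\ge f(\one)$. Differentiating $f(rx)$ in $r$ gives $\inner{\nabla f(x)}{x}=\theta$.

\begin{theorem}[{\cite[Theorem~7]{CL}}]\label{thm:CL}
Under Assumption~\ref{as:CL}, the MGM iterates $x_{t+1}\propto x_t\odot(\theta\nabla f(x_t))^{-\theta/L}$ in $\Delta_m$, started at $x_1=\one/m$, satisfy
\[
f(x_{T+1})-f_\star\le2L\Gamma\min\{1/T,\,(1-\mu/L)^T\}.
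\]
\end{theorem}

\section{Main Results}

We first state the secant condition, then build the algorithm, and finally show that Assumption~\ref{as:CL} alone would not suffice.

Put $\beta=L+\theta$ and define
\[
F=\frac{e^{\beta f}-1}{\beta}\quad\text{if }\beta\ne0,\qquad F=f\quad\text{if }\beta=0 .
\]
Then $\nabla F=e^{\beta f}\nabla f$ and $\nabla^2F=e^{\beta f}(\nabla^2f+\beta\nabla f\nabla f^\top)$. Log-homogeneity and the lower bound in~\eqref{eq:CL} give
\begin{equation}\label{eq:F}
\nabla F(rx)=r^{\theta L}\nabla F(x),\qquad \nabla^2F(x)\ge\mu\Diag(\theta\nabla F(x)\oslash x)\ge0 .
\end{equation}
The upper bound in~\eqref{eq:CL} is equivalent to $\nabla^2F(x)\le L\Diag(\theta\nabla F(x)\oslash x)$. Our condition has the same form, with increments in place of $\nabla F(x)$ and $x$.

\begin{assumption}[Secant condition]\label{as:sec}
There is $K\ge\max\{1,L\}$ such that, whenever $0<b<x$,
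\[
\nabla^2F(x)\le K\Diag\bigl((\nabla F(x)-\nabla F(b))\oslash(x-b)\bigr).
\]
\end{assumption}

The condition is unchanged if a constant is added to $f$. Since $F$ is convex, it forces $\nabla F(x)\ge\nabla F(b)$. It is usually checked as follows.

\begin{lemma}\label{lem:concave}
Suppose that Assumption~\ref{as:CL} holds with $L\le1$ and that each partial derivative $\partial_jF$ is concave on $\R^m_{++}$. Then Assumption~\ref{as:sec} holds with $K=1$.
\end{lemma}
See Appendix~\ref{app:concave} for the proof.

For the construction, we impose Assumptions~\ref{as:CL} and~\ref{as:sec}. Let $\eps_0=L/(2+2L)$. By Theorem~\ref{thm:CL}, $\lceil4(1+L)\Gamma\rceil$ steps of the MGM produce a point with error at most $\eps_0$. We subtract its value from $f$, so that
\[
-\eps_0\le f_\star\le0 .
\]
We call this the \emph{warm start}. It remains to treat a target error $\eps\in(0,\eps_0]$. Set
\[
\ell=3\Gamma+\log(K/\eps)+14\ \ge16,\qquad\delta=e^{-\ell},\qquad\Z=[\delta,\infty)^m,\qquad y_0=\frac{e^{-\Gamma}}{2m}\one .
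\]
We replace the simplex constraint by a linear term and work with the convex function
\[
\Phi(x)=F(x)-\theta\inner\one x,\qquad\Phi_\star=\inf_{x>0}\Phi(x).
\]

\begin{lemma}\label{lem:Phi}
The following hold for $x\in\R^m_{++}$.
\begin{enumerate}
\item[(a)] If $\Phi(x)-\Phi_\star\le\eps/2$, then $f(x/\|x\|_1)-f_\star\le\eps$.
\item[(b)] If $\Phi(x)-\Phi_\star\le\eps_0/2$, then $\|x\|_1\le4$.
\item[(c)] We have $y_0\in\Z$ and $\Phi(y_0)-\Phi_\star\le\ell$. Moreover, $\Phi$ has a minimizer $u$ on $\Z$, which satisfies $\Phi(u)-\Phi_\star\le\eps/4$ and $\|u\|_1\le4$.
\end{enumerate}
\end{lemma}
See Appendix~\ref{app:Phi} for the proof. From now on, we write $\gap(x)=\Phi(x)-\Phi(u)$, which is nonnegative on $\Z$.

To minimize a function $P$ on $\Z$, we use a multiplicative gradient step with a shift $B$ and a floor:
\begin{equation}\label{eq:inner}
w_{k+1}=\max\Bigl\{\delta\one,\ w_k\odot\bigl(\one+\nabla P(w_k)/B\bigr)^{-1/K}\Bigr\}.
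\end{equation}

\begin{lemma}\label{lem:inner}
Let $B\ge2$. Let $P$ be twice differentiable on $\R^m_{++}$, with $P-\KL{\cdot}{\one}$ convex, and let $w_\star$ minimize $P$ on $\Z$. Suppose that, for all $z\in\Z$,
\begin{equation}\label{eq:sub}
\nabla P(z)+B\one>0,\qquad\nabla^2P(z)\le K\Diag\bigl((\nabla P(z)+B\one)\oslash z\bigr).
\end{equation}
For $v,w_0\in\Z$ and an integer $N\ge0$, put
\[
\xi=(B+1)e^{-N/(BK)}\Bigl(P(w_0)-P(w_\star)+\max\{\KL v{w_0},\KL{w_\star}{w_0}\}\Bigr).
\]
Then the iterates~\eqref{eq:inner} satisfy $P(w_N)+\KL v{w_N}\le P(v)+\xi$. If $\xi<\delta/(4BK^2)$, then also $\nabla P(w_N)\ge-\one$.
\end{lemma}
See Appendix~\ref{app:inner} for the proof.

The accelerated method consists of one or more calls to the following routine.

\medskip\noindent
\textbf{Stage$(y,\bar\Lambda)$.} Let $B=17\ell$, $N=\lceil5BK\ell\rceil$, $x_0=z_0=y$, and $\Lambda_0=\lambda_0=\delta$. For $t=0,1,\dots$, as long as $\Lambda_t<\bar\Lambda$:
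\begin{enumerate}
\item Set $\lambda_{t+1}=\min\{\Lambda_t,\sqrt{\ell\Lambda_t/L}\}$, $\Lambda_{t+1}=\Lambda_t+\lambda_{t+1}$, $\tau_t=\lambda_{t+1}/\Lambda_{t+1}$, and $b_t=(1-\tau_t)x_t$.
\item Starting at $w_0=x_t$, apply $N$ steps of~\eqref{eq:inner} to
\[
P_t(z)=\Lambda_{t+1}\Phi(b_t+\tau_tz)+\KL z{z_t}.
\]
\item Set $z_{t+1}=w_N$ and $x_{t+1}=b_t+\tau_tz_{t+1}$.
\end{enumerate}
The output is the last $x_t$. Each step of~\eqref{eq:inner} takes one query.

\medskip
The next lemma is the core of the paper. Its proof shows that every $P_t$ satisfies~\eqref{eq:sub}.

\begin{lemma}\label{lem:stage}
Let $y\in\Z$ satisfy $\|y\|_1\le4$ and $\gap(y)\le\ell$, and let $0<\bar\Lambda\le100\ell/\eps$. Then Stage$(y,\bar\Lambda)$ is well defined and makes at most $5\ell+3\sqrt{L\bar\Lambda/\ell}$ outer iterations. Its output $y^+$ lies in $\Z$ and satisfies
\[
\bar\Lambda\gap(y^+)\le\delta\gap(y)+\KL uy+\delta^3\le6\ell .
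\]
\end{lemma}
See Appendix~\ref{app:stage} for the proof.

When $\mu>0$, we restart the routine and use a growth inequality.

\begin{lemma}\label{lem:growth}
If $\bar\mu:=\min\{\mu,1\}$ is positive, then $\KL uy\le(3\ell/\bar\mu)\gap(y)$ for all $y\in\Z$.
\end{lemma}
See Appendix~\ref{app:growth} for the proof.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:CL} and~\ref{as:sec} hold. Let $0<\eps\le L/(2+2L)$, $\ell=3\Gamma+\log(K/\eps)+14$, and $\bar\mu=\min\{\mu,1\}$. After the warm start, each of the following procedures ends at a point $y$ with $f(y/\|y\|_1)-f_\star\le\eps$.
\begin{enumerate}
\item[(i)] Run Stage$(y_0,24\ell/\eps)$. The total number of queries is
\[
O\Bigl(K\ell^2\bigl(\sqrt{L/\eps}+\ell\bigr)\Bigr).
\]
\item[(ii)] If $\bar\mu\ge\eps$, start at $y_0$ and apply Stage$(\,\cdot\,,100\ell/\bar\mu)$ successively $1+\lceil\log(1/\eps)\rceil$ times. The total number of queries is
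\[
O\Bigl(K\ell^2\bigl(\sqrt{L/\bar\mu}+\ell\bigr)\log(1/\eps)\Bigr).
\]
\end{enumerate}
\end{theorem}
See Appendix~\ref{app:main} for the proof.

Finally, some hypothesis beyond Assumption~\ref{as:CL} is necessary.

\begin{theorem}\label{thm:lower}
Let $T\ge1$ be an integer, $m\ge17T^2$, and $0\le\mu\le1/(30T\log m)$. Consider a deterministic method that makes fewer than $T$ queries and outputs $\hat x\in\Delta_m$. There is a function $f$ satisfying Assumption~\ref{as:CL} with $\theta=-1$, $L=1$, and this $\mu$, for which $f(\hat x)-f_\star\ge1/(30T)$.
\end{theorem}
See Appendix~\ref{app:lower} for the proof. With $m=17T^2$, the cases $\mu=0$ and $\mu=1/(30T\log m)$ give lower bounds of $\Omega(1/\eps)$ and $\Omega(\mu^{-1}/\log(1/\mu))$ queries. Thus both rates in Theorem~\ref{thm:CL} are tight up to logarithmic factors under its own hypotheses.

\section{Applications}

As in \cite{CL}, we assume that $A$ has full column rank and no zero row. For $f_{\rm Kel}$ we adopt the regularity conditions of \cite[Appendix~C.2]{CL}. They hold, for instance, if $a\ne0$ has finite support and no entry of $a$ vanishes identically. We also consider the Fisher market objective for complementary CES utilities,
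\[
f_{\rm Fis}(x)=\frac{1-\rho}{\rho}\sum_i\pi_i\log\inner{a_i}{x^{\rho/(\rho-1)}},\qquad\rho<0,
\]
where the budgets $\pi_i>0$ sum to one, the vectors $a_i\ge0$ are nonzero, and $\sum_ia_i>0$.

Chu and Li verified Assumption~\ref{as:CL} for these objectives with $\theta=-1$ and $L=1$ \cite[Lemma~10 and Appendices~C.1--C.3]{CL}. They obtained $\mu=0$ for $f_{\rm Kel}$ and $f_{\rm Des}$, $\mu=2/p$ for $f_{\rm Lew}$, and $\mu=1/(1-\rho)$ for $f_{\rm Fis}$.

\begin{lemma}\label{lem:apps}
The functions $f_{\rm Kel}$, $f_{\rm Des}$, $f_{\rm Lew}$ with $p>2$, and $f_{\rm Fis}$ with $\rho<0$ satisfy Assumption~\ref{as:sec} with $K=1$.
\end{lemma}
See Appendix~\ref{app:apps} for the proof. Theorem~\ref{thm:main} now gives the following.

\begin{corollary}
Let $0<\eps\le1/4$ and $\ell=\log(m/\eps)$. Each of these four functions can be minimized to error $\eps$ with $O(\eps^{-1/2}\ell^2+\ell^3)$ queries. For $f_{\rm Fis}$, $O(\sqrt{1-\rho}\,\ell^3+\ell^4)$ queries also suffice.
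\end{corollary}

\subsection{Application to Lewis Weights and John Ellipsoids}

A vector $\hat x$ is an \emph{$\eps$-estimate} of the Lewis weights $x_\star$ if $\|\hat x\oslash x_\star-\one\|_\infty\le\eps$. A vector $x\in\Delta_m$ defines a \emph{$(1+\eps)$-approximate John ellipsoid} if
\[
\max_jA[j]^\top\bigl(A^\top\Diag(x)A\bigr)^{-1}A[j]\le(1+\eps)n .
\]

\begin{corollary}\label{cor:lewis}
Let $0<\eps\le1$.
\begin{enumerate}
\item[(a)] For $p>2$, an $\eps$-estimate of the $\ell_p$-Lewis weights can be found with
\[
O\bigl(\sqrt p\,\log^3(mp/\eps)+\log^4(mp/\eps)\bigr)
\]
leverage score computations.
\item[(b)] A $(1+\eps)$-approximate John ellipsoid can be found with $O(\eps^{-1/2}\log^4(m/\eps))$ leverage score computations.
\end{enumerate}
\end{corollary}
See Appendix~\ref{app:lewis} for the proof.

\subsubsection{Comparison with Existing Results}
For Lewis weights, the $\widetilde O(p^2)$ bound of Gribling, Sidford, and Zhang \cite{GSZ} was lowered to $\widetilde O(p)$ in \cite{CL,Pad}. An algorithm of Song, as reported in \cite[Remark~13]{CL}, uses $\widetilde O(p\log p+\sqrt p\log(1/\eps))$ computations for $p\ge4$. Part (a) removes the term linear in $p$. It is an improvement once $p$ exceeds a fixed power of $\log(m/\eps)$. For fixed $p$ and $\eps\to0$, the earlier bounds have the smaller power of $\log(1/\eps)$.

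For John ellipsoids, Li et al.\ \cite{Li} obtain a much better dependence on $\eps$, but they assume a nondegenerate optimum and pay a setup cost that depends on the conditioning of $A$. Part (b) needs neither. To our knowledge, it is the first worst-case improvement on the $\eps^{-1}$ of \cite{CCLY} that keeps the dependence on the dimensions polylogarithmic.

\subsection{Application to Petz-R\'enyi Capacity}

Let $\mathcal W(1),\dots,\mathcal W(m)$ be density matrices, restricted to the support of their sum. For $\alpha\in(0,1)$, the Petz-R\'enyi capacity is
\[
C_\alpha=\frac{\min_{\Delta_m}f_{\rm Petz}}{\alpha-1},\qquad f_{\rm Petz}(x)=\alpha\log\Tr W(x)^{1/\alpha},\qquad W(x)=\sum_jx[j]\mathcal W(j)^\alpha .
\]
If the matrices commute, this is the classical R\'enyi capacity. By \cite[Lemma~14 and Appendix~C.5.2]{CL}, Assumption~\ref{as:CL} holds with $(\theta,\mu,L)=(1,0,1/\alpha-1)$, and we may take $\Gamma=\log m$.

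\begin{corollary}\label{cor:petz}
Suppose that $\alpha\ge1/2$ or that the matrices $\mathcal W(j)$ commute. Then Assumption~\ref{as:sec} holds with $K=\max\{1,1/\alpha-1\}$. For $0<\eps\le1/2$, the capacity $C_\alpha$ can be computed to additive error $\eps$ with
\[
O\Bigl(K\ell^2\bigl((\alpha\eps)^{-1/2}+\ell\bigr)\Bigr)\ \text{queries},\qquad\ell=\log\frac{m}{\alpha(1-\alpha)\eps}.
\]
\end{corollary}
See Appendix~\ref{app:petz} for the proof.

\subsubsection{Comparison with Existing Methods}
The MGM has error $O(\log(m)/(\alpha T))$ \cite{Arimoto,CL}. For $\alpha\in[1/2,1)$, the method of Chu, Tseng, and Li \cite{CTL} has error $\widetilde O(e^{(1/\alpha-1)C_\alpha}T^{1-1.5/\alpha})$. Its exponent reaches $-2$ only at $\alpha=1/2$, where the prefactor can be as large as $m$. For each fixed $\alpha$ that it covers, Corollary~\ref{cor:petz} gives error $\widetilde O(T^{-2})$ with no such prefactor.

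\section{Discussion}

Two parts of \cite{CL} are not improved here. The first is the regime $\theta=-1$, $\mu\ge1$, $L>1$, which contains Lewis weights with $p<2$ and Fisher markets with $\rho>0$. The second is the Petz-R\'enyi capacity of noncommuting states with $\alpha<1/2$, where $X\mapsto X^{1/\alpha-1}$ is not operator monotone and the secant condition may fail. We have not optimized the constants or logarithmic factors, and we do not prove that $\eps^{-1/2}$ is optimal under Assumption~\ref{as:sec}. A matrix analogue of Lemma~\ref{lem:inner} would be the main step toward accelerating maximum-likelihood quantum state tomography.

\section*{AI Disclosure}
An AI model derived the results and wrote this paper.

\appendix

\section{Proofs of Main Results}

\subsection{Proof of Lemma~\ref{lem:concave}}\label{app:concave}

We use a standard fact. If a symmetric matrix $Q$ has nonnegative entries and $d>0$, then
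\begin{equation}\label{eq:schur}
Q\le\Diag(Qd\oslash d).
\end{equation}
Indeed, the quadratic form of the difference at $v$ is $\frac12\sum_{j,k}Q_{jk}d[j]d[k](v[j]/d[j]-v[k]/d[k])^2$.

Fix $x,d>0$ and $j$. The concave function $s\mapsto\partial_jF(x+sd)$ is bounded below on $[0,\infty)$. For $\theta=1$, it is positive. For $\theta=-1$, it equals $s^{-L}\partial_jF(d+x/s)$ by~\eqref{eq:F}, so it tends to $0$. A concave function that is bounded below on $[0,\infty)$ is nondecreasing. Hence $\nabla^2F(x)d\ge0$ for all $d>0$, and $\nabla^2F(x)$ has nonnegative entries.

For $d=x-b$, concavity gives $\nabla^2F(x)d\le\nabla F(x)-\nabla F(b)$. Now apply~\eqref{eq:schur}. \qed

\subsection{Proof of Lemma~\ref{lem:Phi}}\label{app:Phi}

For $\bar x\in\Delta_m$ and $r>0$, we have $\Phi(r\bar x)=\phi(r,f(\bar x))$, where
\[
\phi(r,v)=\frac{r^{1+\theta L}e^{\beta v}-1}{\beta}-\theta r\quad(\beta\ne0),\qquad\phi(r,v)=v-\log r+r\quad(\beta=0).
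\]
With $r(v)=e^{-\theta\beta v/L}$, the partial derivatives are
\[
\partial_v\phi=r^{1+\theta L}e^{\beta v}>0,\qquad\partial_r\phi=\theta\bigl((r/r(v))^{\theta L}-1\bigr).
\]
Thus $\omega(v):=\min_r\phi(r,v)$ is attained at $r(v)$, and $\omega'(v)=r(v)$ and $\omega(0)=-\theta$. In particular, $\Phi_\star=\omega(f_\star)=\Phi(r_\star x_\star)$ with $r_\star=r(f_\star)$. Since $|\beta|\le1+L$, we have $e^{-1/2}\le r(v)\le e^{1/2}$ for $|v|\le\eps_0$.

(a) We have $\Phi(x)\ge\omega(f(x/\|x\|_1))$, the function $\omega$ is increasing, and $\omega(f_\star+\eps)-\omega(f_\star)\ge e^{-1/2}\eps>\eps/2$.

(b) We have $\Phi(x)\ge\phi(\|x\|_1,f_\star)$. For $r\ge2r_\star$,
\[
\partial_r\phi(r,f_\star)\ge1-2^{-L}\ge\frac{L\log2}{1+L\log2}\ge\eps_0 .
\]
Hence $\|x\|_1\le2r_\star+1/2\le4$. The same estimate shows that the sublevel sets of $\Phi$ are bounded, so $u$ exists.

(c) We have $\Phi_\star\ge\omega(0)-e^{1/2}\eps_0\ge-\theta-1$. If $\theta=1$, then $f(y_0)\le f_\star-\log2<0$, so $\Phi(y_0)\le0$. If $\theta=-1$, then $\beta\le0$, so $F(y_0)\le f(y_0)\le2\Gamma+\log2$, and $\|y_0\|_1\le1/4$. In both cases,
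\[
\Phi(y_0)-\Phi_\star\le2\Gamma+2\le\ell .
\]
Let $s=2me^\Gamma\delta\le1$. Then $sy_0=\delta\one$, so both $y_0$ and $(1-s)r_\star x_\star+sy_0$ lie in $\Z$. By convexity,
\[
\Phi(u)-\Phi_\star\le s(2\Gamma+2)\le4e^{3\Gamma}\delta\le\eps/4 .
\]
Part (b) gives $\|u\|_1\le4$. \qed

\subsection{Proof of Lemma~\ref{lem:inner}}\label{app:inner}

We need a change of variables similar to one in \cite[Appendix~B.1]{CL}.

\begin{lemma}\label{lem:power}
Let $\Theta$ be twice differentiable on $\R^m_{++}$, and let $c\in\R$. If $\nabla^2\Theta(z)\le c\Diag(\nabla\Theta(z)\oslash z)$ on $\Z$, then for $w,w'\in\Z$,
\[
\Theta(w')-\Theta(w)\le\sum_j\partial_j\Theta(w)\,w[j]\int_1^{w'[j]/w[j]}s^c\,ds .
\]
If the Hessian inequality is reversed, so is the conclusion.
\end{lemma}
\begin{proof}
In the coordinates $\zeta[j]=\int_1^{z[j]}s^c\,ds$, the set $\Z$ is a product of intervals, and the Hessian of $\Theta$ is
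\[
\Diag(z^{-c})\bigl(\nabla^2\Theta(z)-c\Diag(\nabla\Theta(z)\oslash z)\bigr)\Diag(z^{-c}).
\]
The conclusion is the tangent inequality for a concave, respectively convex, function of $\zeta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Let $w'$ be the successor of $w\in\Z$ under~\eqref{eq:inner}. Put $g=\one+\nabla P(w)/B$ and $\sigma=(w'\oslash w)^K$. The sums below run over the coordinates, whose index we omit. For every $v\in\Z$,
\begin{align*}
P(w)-P(v)+\KL vw&\le B\sum(g-1)(w-v),\\
(K+1)(P(w')-P(w))&\le B\sum\bigl[g(w'\sigma-w)-(K+1)(w'-w)\bigr],\\
BK\bigl(\KL v{w'}-\KL vw\bigr)&=B\sum\bigl[-v\log\sigma+K(w'-w)\bigr].
\end{align*}
The first line is the convexity of $P-\KL\cdot\one$. The second is Lemma~\ref{lem:power} for $\Theta=P+B\inner\one\cdot$ and $c=K$. The right-hand sides add up to
\[
B\sum\bigl[w'(g\sigma-1)+v(1-g-\log\sigma)\bigr].
\]
Where the floor is inactive, $g\sigma=1$, and the summand equals $v(1-1/\sigma-\log\sigma)\le0$. Where it is active, $w'=\delta\le v$, $\sigma\le1$, and $g\sigma\ge1$. The summand is then at most
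\[
v\bigl(-g(1-\sigma)-\log\sigma\bigr)\le v(1-1/\sigma-\log\sigma)\le0 .
\]
Therefore,
\begin{equation}\label{eq:one}
(K+1)(P(w')-P(v))+BK\,\KL v{w'}\le K(P(w)-P(v))+(BK-1)\KL vw .
\end{equation}

Let $e_k=P(w_k)-P(w_\star)\ge0$ and $D_k(v)=\KL v{w_k}+P(w_\star)-P(v)$. Then~\eqref{eq:one} reads
\[
(K+1)e_{k+1}+BK\,D_{k+1}(v)\le Ke_k+(BK-1)D_k(v).
\]
Put $q=1-1/(BK)$. Since $BK\ge K+1$, we have $K\le q(K+1)$. Iterating, whatever the signs of the $D_k(v)$, we get
\[
(K+1)e_N+BK\,D_N(v)\le q^NBK\bigl(e_0+\KL v{w_0}\bigr).
\]
Hence $D_N(v)\le q^N(e_0+\KL v{w_0})$. Taking $v=w_\star$ gives $e_N\le Bq^N(e_0+\KL{w_\star}{w_0})\le\xi$. Adding the two bounds proves the first claim.

For the second claim, let $w=w_N$ and suppose that $\partial_jP(w)<-1$. Then $r=w'[j]/w[j]$ satisfies $\log r\ge1/(BK)$, so
\[
\KL w{w'}\ge\delta(r-1-\log r)\ge\frac{\delta}{2B^2K^2}.
\]
Inequality~\eqref{eq:one} with $v=w$ yields
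\[
\xi\ge e_N\ge P(w)-P(w')\ge\frac{BK}{K+1}\KL w{w'}\ge\frac{\delta}{4BK^2},
\]
a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:stage}}\label{app:stage}

\emph{Step 1: the schedule.} The definitions give
\begin{equation}\label{eq:sched}
\tau_t\le\tfrac12,\qquad\Lambda_{t+1}\le2\Lambda_t,\qquad\lambda_{t+1}\le2\lambda_t,\qquad L\tau_t\lambda_{t+1}\le\ell .
\end{equation}
While $\Lambda_t\le\ell/L$, it doubles at each iteration. Since $1/L\le1/\eps\le e^{\ell-14}$, this happens at most $5\ell-1$ times. Afterwards, $\sqrt{\Lambda_t}$ grows by at least $\sqrt{\ell/L}/(1+\sqrt2)$ per iteration. Thus the number of outer iterations satisfies
\[
T\le5\ell+3\sqrt{L\bar\Lambda/\ell}\le5\ell+30\sqrt{K/\eps}\le1/\delta .
\]

\emph{Step 2: the invariant.} Let $\mathcal S=\{z\in\Z:\|z\|_1\le13\ell\}$. For $v,w\in\mathcal S$,
\begin{equation}\label{eq:S}
\|\log v-\log w\|_\infty\le2\ell,\qquad\KL vw\le27\ell^2 .
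\end{equation}
Expanding $\KL u{z/2}\ge0$ gives $\|z\|_1\le2\,\KL uz+2\|u\|_1\log2$. Hence
\begin{equation}\label{eq:in}
z\in\Z\ \text{and}\ \KL uz\le6\ell\quad\Longrightarrow\quad z\in\mathcal S .
\end{equation}
Put $E_t=\Lambda_t\gap(x_t)+\KL u{z_t}$. Since $\|u\|_1,\|y\|_1\le4$, we have $E_0\le1+4(\ell+\log4)+4\le5\ell$. We prove by induction that, for $0\le t\le T$,
\begin{equation}\label{eq:inv}
x_t,z_t\in\mathcal S,\qquad E_t\le E_0+t\delta^4\le6\ell,\qquad\lambda_t\nabla\Phi(x_t)\ge-3\ell\,\one .
\end{equation}

For $t=0$, only the last assertion needs proof. If $\theta=1$, then $\nabla\Phi\ge-\one$. If $\theta=-1$, then $\inner{-\nabla f(y)}y=1$ gives $-\nabla f(y)\le\one/\delta$. Also $f(y)\ge f_\star-\log4$ and $-1<\beta\le0$, so $e^{\beta f(y)}\le4e^{1/2}\le7$. In both cases $\delta\nabla\Phi(y)\ge-7\cdot\one$.

Now assume~\eqref{eq:inv} for some $t<T$, and abbreviate $\tau=\tau_t$, $b=b_t$, and $P=P_t$.

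\emph{Step 3: the subproblem satisfies~\eqref{eq:sub}.} Let $c=(1-\tau)^{\theta L}$. By~\eqref{eq:F},
\[
\nabla\Phi(b)=c\,\nabla\Phi(x_t)+\theta(c-1)\one .
\]
We have $c\le2$ and $|c-1|\le2L\tau$. For $\theta=-1$, this follows from $L\le1$ and $c\le1+L\tau/(1-\tau)$. For $\theta=1$, it follows from $0\le1-c\le-L\log(1-\tau)$. By~\eqref{eq:sched} and~\eqref{eq:inv},
\[
\lambda_{t+1}\nabla\Phi(b)\ge-(2\cdot2\cdot3\ell+2\ell)\one=-14\ell\,\one .
\]
For $z\in\Z$, let $G(z)=\lambda_{t+1}(\nabla F(b+\tau z)-\nabla F(b))\ge0$. Since $\log z-\log z_t\ge-2\ell\,\one$,
\[
\nabla P(z)+B\one=G(z)+\lambda_{t+1}\nabla\Phi(b)+\log z-\log z_t+17\ell\,\one\ge G(z)+\one .
\]
Assumption~\ref{as:sec}, applied to $b<b+\tau z$, gives
\[
\nabla^2P(z)=\lambda_{t+1}\tau\nabla^2F(b+\tau z)+\Diag(\one\oslash z)\le\Diag\bigl((KG(z)+\one)\oslash z\bigr).
\]
As $K\ge1$, the last two displays prove~\eqref{eq:sub}. Clearly $P-\KL\cdot\one$ is convex.

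\emph{Step 4: the inner iterations are accurate.} Since $b+\tau z\in\Z$ for $z\in\Z$, and $\Phi$ is convex,
\begin{equation}\label{eq:P}
P(z)\ge\Lambda_{t+1}\Phi(u)+\KL z{z_t}\quad(z\in\Z),\qquad P(u)\le\Lambda_{t+1}\Phi(u)+E_t .
\end{equation}
In particular, $P$ has a minimizer $w_\star$ on $\Z$. Its optimality condition and the convexity of $P-\KL\cdot\one$ give $\KL u{w_\star}\le P(u)-P(w_\star)\le E_t$. So $w_\star\in\mathcal S$ by~\eqref{eq:in}. Since $b+\tau x_t=x_t$,
\[
P(x_t)-P(w_\star)\le\Lambda_{t+1}\gap(x_t)+\KL{x_t}{z_t}\le12\ell+27\ell^2\le28\ell^2 .
\]
Apply Lemma~\ref{lem:inner} with $v=u$ and $w_0=x_t$. By~\eqref{eq:S}, $\ell\ge16$, and $K\le1/\delta$,
\[
\xi\le18\ell\cdot e^{-5\ell}\cdot55\ell^2\le\delta^4<\frac{\delta}{4BK^2}.
\]
Therefore $P(z_{t+1})+\KL u{z_{t+1}}\le P(u)+\delta^4$ and $\nabla P(z_{t+1})\ge-\one$.

\emph{Step 5: closing the induction.} By~\eqref{eq:P},
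\[
E_{t+1}\le P(z_{t+1})+\KL u{z_{t+1}}-\Lambda_{t+1}\Phi(u)\le E_t+\delta^4 .
\]
Hence $z_{t+1}\in\mathcal S$ by~\eqref{eq:in}, and $x_{t+1}\in\mathcal S$ by convexity. Finally, by~\eqref{eq:S},
\[
\lambda_{t+1}\nabla\Phi(x_{t+1})=\nabla P(z_{t+1})-\log z_{t+1}+\log z_t\ge-(1+2\ell)\one\ge-3\ell\,\one .
\]
This proves~\eqref{eq:inv}. The lemma follows from $\bar\Lambda\gap(x_T)\le E_T\le E_0+\delta^3$. \qed

\subsection{Proof of Lemma~\ref{lem:growth}}\label{app:growth}

Let $r_j=y[j]/u[j]$. By~\eqref{eq:F} and the reversed form of Lemma~\ref{lem:power} with $c=\theta\bar\mu$,
\[
\gap(y)\ge\sum_ju[j]\Bigl(\partial_jF(u)\int_1^{r_j}s^{\theta\bar\mu}\,ds-\theta(r_j-1)\Bigr).
\]
If $u[j]>\delta$, then $\partial_jF(u)=\theta$ by optimality. If $u[j]=\delta$, then $\partial_jF(u)\ge\theta$ and $r_j\ge1$. Hence
\[
\gap(y)\ge\sum_ju[j]\,h(r_j),\qquad h(r)=\theta\int_1^r(s^{\theta\bar\mu}-1)\,ds .
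\]
On the other hand, $\KL uy=\sum_ju[j]\,k(r_j)$ with $k(r)=r-1-\log r$. Both $h$ and $k$ vanish at $1$ together with their first derivatives, and $h''(r)=\bar\mu r^{\theta\bar\mu-1}$.

On $[1,\infty)$ we have $h''\ge\bar\mu k''$, so $h\ge\bar\mu k$. For $r<1$, we have $h(r)\ge\bar\mu(1-r)^2/2$, while
\[
k(r)=\sum_{i\ge2}\frac{(1-r)^i}{i}\le(1-r)^2\Bigl(\frac12+\log\frac1r\Bigr).
\]
Since $r_j\ge\delta/4$, it follows that $k(r_j)\le(1+2\ell+2\log4)h(r_j)/\bar\mu\le3\ell\,h(r_j)/\bar\mu$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

The warm start takes $O(K\ell)$ queries, and each outer iteration takes $N=O(K\ell^2)$. By Lemma~\ref{lem:Phi}, the point $y_0$ is an admissible input for Lemma~\ref{lem:stage}, and it suffices to reach $\gap(y)\le\eps/4$.

(i) Lemma~\ref{lem:stage} gives $\gap(y)\le6\ell/\bar\Lambda=\eps/4$ after $O(\ell+\sqrt{L/\eps})$ outer iterations.

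(ii) Each stage makes $O(\ell+\sqrt{L/\bar\mu})$ outer iterations. From an admissible input, it outputs $y^+$ with $\gap(y^+)\le0.06\,\bar\mu$. Since $\bar\mu\le\min\{1,L\}$, we have $\bar\mu\le4\eps_0$, so $\Phi(y^+)-\Phi_\star\le\eps_0/4+\eps/4\le\eps_0/2$. By Lemma~\ref{lem:Phi}(b), $y^+$ is again admissible. Lemmas~\ref{lem:stage} and~\ref{lem:growth} also give
\[
\gap(y^+)\le\frac{\bar\mu}{100\ell}\Bigl(\frac{4\ell}{\bar\mu}\gap(y)+\delta^3\Bigr)\le\frac{\gap(y)}{25}+\delta^3 .
\]
After the first stage and $\lceil\log(1/\eps)\rceil$ more, the gap is at most $0.06\,\eps+2\delta^3\le\eps/4$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\emph{Step 1: a family of objectives.} Let $\gamma=1/(4T^2)$ and $\psi(v)=\max\{v-1,0\}^3/3$. For distinct indices $i_1,\dots,i_t$ with $t\le T$, define on $\R^m_{++}$
\[
\phi_t(x)=\max_{\nu\in\R}J(\nu,x),\qquad J(\nu,x)=\nu-\sum_{k=1}^tx[i_k]\,\psi(v_k),\qquad v_k=\frac{\nu-k\gamma\inner\one x}{x[i_k]} .
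\]
The perspective of $\psi$ is convex, so $J$ is jointly concave, and $\phi_t$ is concave and $1$-homogeneous. The maximizer $\nu(x)$ is the unique solution of $\sum_k\psi'(v_k)=1$. At this point $\partial_\nu^2J<0$, so $\nu(x)$ is $C^1$ and $\phi_t$ is $C^2$. Moreover, every $v_k$ is at most $2$, and thus
\begin{equation}\label{eq:sand}
\min_k\bigl(x[i_k]+k\gamma\inner\one x\bigr)\le\phi_t(x)\le\nu(x)\le\min_k\bigl(2x[i_k]+k\gamma\inner\one x\bigr).
\end{equation}
The first inequality follows by taking $\nu$ equal to its left-hand side. Writing $e_i$ for the coordinate vectors, we have
\[
\nabla\phi_t(x)=\sum_k\bigl[(v_k\psi'(v_k)-\psi(v_k))e_{i_k}+k\gamma\psi'(v_k)\one\bigr]\in[0,3]^m .
\]
So $\phi_t$ extends continuously to $\R^m_+$.

The function $J(\nu(x),\cdot)$ touches $\phi_t$ from below at $x$. Hence, if $\inner\one d=0$,
\[
-d^\top\nabla^2\phi_t(x)d\le\sum_kv_k^2\psi''(v_k)\frac{d[i_k]^2}{x[i_k]}\le8\sum_j\frac{d[j]^2}{x[j]} .
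\]
The resulting bound extends to all $d$. Indeed, replacing $d$ by $d-x\inner\one d/\inner\one x$ does not increase the last sum, and it leaves the left side unchanged because $\nabla^2\phi_t(x)x=0$.

Let $V=\inner\one\cdot+\phi_t/8$ and $f_t=-\log V$. Since $\nabla V\ge\one$, we have $\nabla f_t<0$ and
\[
0\le\nabla^2f_t-\nabla f_t\nabla f_t^\top=-\nabla^2V/V\le\Diag(-\nabla f_t\oslash x).
\]
Evaluate these quadratic forms at $d+\inner{\nabla f_t(x)}dx$. The middle one takes the same value as at $d$, and the last one becomes $d^\top H_{f_t}(x)d$. So $f_t$ satisfies Assumption~\ref{as:CL} with $(\theta,\mu,L)=(-1,0,1)$.

\emph{Step 2: the case $\mu=0$.} By homogeneity, and by padding, we may assume that the method queries $x_1,\dots,x_{T-1}$ in the relative interior of $\Delta_m$ and outputs $x_T$. Given $x_t$, choose an unused index $i_t$ with
\[
x_t[i_t]\le\frac1{m-T}\le\frac\gamma4,
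\]
and, if $t<T$, answer according to $f_t$. By~\eqref{eq:sand}, the maximizer defining $\phi_t(x_t)$ is at most $(t+\frac12)\gamma$. Near $x_t$, the terms with $k>t$ therefore vanish at the maximizer. These terms can only decrease $J$, so $\phi_T=\phi_t$ near $x_t$. Thus all answers agree with $f=f_T$.

By~\eqref{eq:sand}, $\phi_T(x_T)\le(T+\frac12)\gamma\le3/(8T)$, whereas $\phi_T\ge1/T$ at the uniform distribution on $\{i_1,\dots,i_T\}$. Hence
\[
f(x_T)-f_\star\ge\log\frac{1+1/(8T)}{1+3/(64T)}\ge\frac5{72T}\ge\frac1{15T}.
\]

\emph{Step 3: the case $\mu>0$.} Given $f$ as above, let $\tilde f(x)=f(x^{1-\mu})/(1-\mu)$. In terms of $h(y)=-f(e^y)$ and $q=\nabla h(y)$, condition~\eqref{eq:CL} with $\theta=-1$ and $L=1$ reads
\[
0\le\nabla^2h(y)\le(1-\mu)\bigl(\Diag(q)-qq^\top\bigr).
\]
Passing from $f$ to $\tilde f$ replaces $h(y)$ by $h((1-\mu)y)/(1-\mu)$. At corresponding points, this preserves $q$ and multiplies the Hessian by $1-\mu$. So $\tilde f$ satisfies Assumption~\ref{as:CL} with parameters $(-1,\mu,1)$.

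A query to $\tilde f$ is answered by one query to $f$. A method for $\tilde f$ with output $\hat x$ thus gives a method for $f$ with output $\hat y=\hat x^{1-\mu}/\|\hat x^{1-\mu}\|_1$. Choose $f$ for the latter method as in Step 2. Since $\|\hat x^{1-\mu}\|_1\le m^\mu$ and $x_\star^{1-\mu}\ge x_\star$,
\[
(1-\mu)\Bigl(\tilde f(\hat x)-\min_{\Delta_m}\tilde f\Bigr)\ge f(\hat y)-\mu\log m-f_\star\ge\frac1{15T}-\frac1{30T}=\frac1{30T}.
\]
This proves the theorem. \qed

\section{Proofs for the Applications}

\subsection{Proof of Lemma~\ref{lem:apps}}\label{app:apps}

Here $F=f$, so by Lemma~\ref{lem:concave} it suffices to show that each $-\partial_jf$ is convex. If $U$ is positive and concave and $c\ge0$, then $x[j]^{-c}/U(x)$ is log-convex, and hence convex. Now
\[
-\partial_jf_{\rm Kel}(x)=\mathbb E\frac{a[j]}{\inner ax},\qquad-\partial_jf_{\rm Fis}(x)=\sum_i\pi_ia_i[j]\frac{x[j]^{r-1}}{\inner{a_i}{x^r}},\qquad r=\frac\rho{\rho-1}\in(0,1),
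\]
are nonnegative mixtures of such functions. Similarly,
\[
-\partial_jf_{\rm Lew}(x)=\frac{x[j]^{-2/p}}{n\,U(x)},\qquad U(x)=\frac1{A[j]^\top M(x)^{-1}A[j]}=\min_{\inner{A[j]}v=1}\ \sum_kx[k]^{1-2/p}\inner{A[k]}v^2,
\]
and $U$ is concave as a minimum of concave functions. The same formulas with $2/p$ replaced by $0$ cover $f_{\rm Des}$. \qed

\subsection{Proof of Corollary~\ref{cor:lewis}}\label{app:lewis}

(a) The entries of $-n\,x\odot\nabla f_{\rm Lew}(x)$ are the leverage scores of $\Diag(x)^{1/2-1/p}A$. Function values are not needed, because $\beta=0$. It is shown in \cite[proof of Corollary~12]{CL} that, if $x\in\Delta_m$ is positive and
\[
f_{\rm Lew}(x)-f_\star\le\frac{\eps^2}{16np^2},
\]
then $x\odot(-\nabla f_{\rm Lew}(x))^{p/2}$ is an $\eps$-estimate. Apply Theorem~\ref{thm:main}(ii) with this target error, $K=L=1$, and $\mu=2/p$, and use $n\le m$.

(b) Let $p=16\eps^{-1}\log m$, and let $\hat x$ be an $(\eps/8)$-estimate of the $\ell_p$-Lewis weights $x_\star$. Put $y=\hat x^{1-2/p}$ and $x=y/\|y\|_1$. Then
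\[
\|y\|_1\le(1+\eps/8)m^{2/p},\qquad A^\top\Diag(y)A\ge(1-\eps/8)M(x_\star).
\]
The Lewis weights satisfy $A[j]^\top M(x_\star)^{-1}A[j]=n\,x_\star[j]^{2/p}\le n$. Hence
\[
A[j]^\top\bigl(A^\top\Diag(x)A\bigr)^{-1}A[j]\le\frac{1+\eps/8}{1-\eps/8}\,e^{\eps/8}\,n\le(1+\eps)n .
\]
The number of leverage score computations follows from part (a). \qed

\subsection{Proof of Corollary~\ref{cor:petz}}\label{app:petz}

Here $\beta=1/\alpha$ and $\partial_jF(x)=\Tr(W(x)^L\mathcal W(j)^\alpha)$. If $\alpha\ge1/2$, then $L\le1$ and $X\mapsto X^L$ is operator concave. So $\partial_jF$ is concave, and Lemma~\ref{lem:concave} applies.

Suppose instead that $L>1$ and that the matrices commute. In a common eigenbasis, $\partial_jF(x)=\sum_ic_i[j]\inner{c_i}x^L$ for some nonzero vectors $c_i\ge0$, so $\nabla^2F$ has nonnegative entries. For $0<s'\le s$, we have $s^{L-1}(s-s')\le s^L-(s')^L$. Hence, for $0<b<x$,
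\[
\nabla^2F(x)(x-b)=L\sum_ic_i\inner{c_i}x^{L-1}\inner{c_i}{x-b}\le L\bigl(\nabla F(x)-\nabla F(b)\bigr).
\]
By~\eqref{eq:schur}, Assumption~\ref{as:sec} holds with $K=L$.

In either case, apply Theorem~\ref{thm:main}(i) with target error $(1-\alpha)\eps$, which is at most $\eps_0=(1-\alpha)/2$. This determines $C_\alpha$ to error $\eps$, and $L/((1-\alpha)\eps)=1/(\alpha\eps)$. \qed

\end{document}
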